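\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\co}{co}

\title{\bf A polytope whose centroid and Santal\'o point\\
lie near opposite facets%
\footnote{Keywords: centroid, Santal\'o point, measures of symmetry.
Mathematics Subject Classification: 52A20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyer, Sch\"utt and Werner showed that the distance between the centroid and
the Santal\'o point of a convex body in $\R^n$ can be a fixed fraction of the
chord through them. We give a short elementary proof, in which the fraction
is $1-O(1/n)$.
\end{abstract}

\section{Introduction. The main result.}

The study of measures of symmetry, surveyed by Gr\"unbaum \cite{Gr}, asks how
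far a convex body is from having a center. One way to quantify this is to
compare two affine invariant points of the body, since for a centrally
symmetric body they coincide.

Meyer, Sch\"utt and Werner \cite{MSW1,MSW2} did so for the centroid $g$ and the
Santal\'o point $s$. They proved that in all large dimensions $\|g-s\|_2$ can
be at least an absolute constant $c>0$ times the length of the chord through
$g$ and $s$, this length being also the width in the direction of the chord.
The asymptotic value of $c$ stated in \cite{MSW1} is $0.142\ldots$. Their proof
uses mixed volumes, Stirling's formula and probabilistic estimates for
intersections of $\ell_p^n$-balls. For the pairs formed from the centroid and
the centers of the John and L\"owner ellipsoids, Mordhorst \cite{Mo} and
Safronenko \cite{Sa} later found bodies for which the ratio tends to $1$. To our
knowledge this has not been done for $g$ and $s$.

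We prove the theorem of \cite{MSW1} in the following stronger form, using only
two computations in the plane and one-variable calculus.

\begin{thm}\label{main}
For every $n\ge 133$ there is a polytope $C$ in $\R^n$ with $g(C)\ne s(C)$ and
\[
\frac{\|g(C)-s(C)\|_2}{\vol_1(\ell\cap C)}
=\frac{\|g(C)-s(C)\|_2}{w_C(u)}\ \ge\ 1-\frac{130}{n-2}.
\]
Here $\ell$ is the line through the two points, $u$ is a unit vector parallel
to $\ell$, and $w_C(u)=h_C(u)+h_C(-u)$ is the width of $C$ in direction $u$.
\end{thm}

Thus every $c<1$ is admissible in large dimensions; for instance, $c=1/2$ works
for $n\ge262$. Only the number $130$ could be improved, because the first ratio
is at most $1-\frac{2}{n+1}$ for every convex body in $\R^n$
(see \cite{MSW2,Mo}; we do not use this bound).

\medskip
Our notation is as follows. For a convex body $K$ we write $|K|$ for its volume
and $h_K(y)=\max_{x\in K}\langle x,y\rangle$ for its support function.
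The convex hull is denoted by $\co$, and $e_n=(0,\dots,0,1)$.
The polar of $K$ about an interior point $x$ is
$K^x=\{y: h_{K-x}(y)\le1\}$. The centroid is $g(K)=|K|^{-1}\int_K x\,dx$.
The Santal\'o point $s(K)$ is the interior point $x$ at which $|K^x|$ is
minimal; it exists and is unique \cite[Section 10.5]{Sch}.

\medskip
Two ideas are taken from \cite{MSW1}: to form the convex hull of two parallel
symmetric bodies, and to give these bodies different volume products. (There
they are a ball and a cube, and the example is the polar of the hull. Such
hulls also appear in \cite{Sa,HR}.) In a hull of this kind, the centroid is
drawn towards the sections of large volume, and the Santal\'o point towards the
sections of small polar volume. If the two bodies are homothetic, these are the
same sections and nothing is gained. We want instead that the volume and the
polar volume of the sections \emph{both increase} from bottom to top. This can
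be arranged in the plane, by enlarging a square slightly while cutting off its
corners. Taking Cartesian powers, as in the familiar tensor power trick, then
amplifies the effect.

For $0\le t\le1$ let $K_t\subset\R^2$ be the octagon (a square if $t=0$)
with vertices
\[
(\pm p,\pm q),\quad(\pm q,\pm p),\qquad\text{where}\quad
p=15+t,\quad q=15-4t .
\]
As $p\ge q>0$, its support function is
\begin{equation}\label{support}
h_{K_t}(y)=p\max(|y_1|,|y_2|)+q\min(|y_1|,|y_2|).
\end{equation}
This is affine in $t$, so $K_t=(1-t)K_0+tK_1$. Given $n\ge3$, write
$n-1=2m+r$ with $r\in\{0,1\}$, and put
\[
F_t=\underbrace{K_t\times\dots\times K_t}_{m}\times[-1,1]^r\subset\R^{n-1}.
\]
The last factor is omitted if $r=0$. Then $F_t=(1-t)F_0+tF_1$, and our
polytope is
\begin{equation}\label{body}
C=\co\,[F_0\times\{0\},\,F_1\times\{1\}]
=\{(x,t):\ 0\le t\le 1,\ x\in F_t\}.
\end{equation}

\begin{prop}\label{position}
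For the polytope \eqref{body} we have $g(C)=\gamma e_n$ and $s(C)=\sigma e_n$,
where
\[
\gamma\ge 1-\frac{35}{m}\qquad\text{and}\qquad \sigma\le\frac{30}{m}.
\]
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Since $m\ge(n-2)/2$, Proposition \ref{position} gives
\[
\gamma-\sigma\ge1-\frac{65}{m}\ge1-\frac{130}{n-2}>0 .
\]
Hence $\ell=\R e_n$ and $u=\pm e_n$. By \eqref{body},
$\ell\cap C=[0,e_n]$ and $w_C(u)=1$, so both ratios equal $\gamma-\sigma$.
\end{proof}

\section{Proof of Proposition \ref{position}}

Two lemmas come first. It is convenient to express polar volumes by the
standard identity
\begin{equation}\label{laplace}
\int_{\R^n}e^{-h_{K-x}(y)}\,dy
=\int_0^\infty e^{-\lambda}\,|\lambda K^x|\,d\lambda=n!\,|K^x| ,
\end{equation}
because the left side is multiplicative under Cartesian products. The first
lemma says that the area and the polar area of $K_t$ both increase.

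\begin{lemma}\label{plane}
Let $A(t)=|K_t|$ and $B(t)=\int_{\R^2}e^{-h_{K_t}(y)}\,dy$. For $0\le t\le1$,
\[
\frac{A'(t)}{A(t)}\ge\frac1{35}
\qquad\text{and}\qquad
\frac{B'(t)}{B(t)}\ge\frac1{30}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
The octagon is the square $[-p,p]^2$ minus four right triangles with legs
$p-q=5t$. So
\[
A(t)=4(15+t)^2-50t^2=900+120t-46t^2 .
\]
Thus $A'(t)\ge28$ and $A(t)\le A(1)=974<35\cdot28$. Next, by \eqref{support},
\[
B(t)=8\int_0^\infty\!\!\int_{y_2}^\infty e^{-py_1-qy_2}\,dy_1\,dy_2
=\frac{8}{p(p+q)}=\frac{8}{3(15+t)(10-t)} ,
\]
and therefore
\[
\frac{B'(t)}{B(t)}=\frac1{10-t}-\frac1{15+t}\ge\frac1{10}-\frac1{15}
=\frac1{30}.\qedhere
\]
\end{proof}

The second lemma computes the polar volume of $C$ about a point of the axis
from the single section through that point. It is an instance of the Cayley
trick for dual volumes (compare \cite{GLX} and the appendix of \cite{MH}), and
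we prove it directly.

\begin{lemma}\label{polar}
For $0<z<1$,
\[
n!\,|C^{ze_n}|=\frac{1}{z(1-z)}\int_{\R^{n-1}}e^{-h_{F_z}(y)}\,dy
=\frac{2^rB(z)^m}{z(1-z)} .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Write $h_t=h_{F_t}$, so that $h_z=(1-z)h_0+zh_1$. Fix $y\in\R^{n-1}$. For
$v\in\R$ put $\tau=v-h_0(y)+h_1(y)$. By \eqref{body},
\begin{align*}
h_{C-ze_n}(y,v)&=\max\{h_0(y)-zv,\ h_1(y)+(1-z)v\}\\
&=h_z(y)+\max\{-z\tau,\ (1-z)\tau\}.
\end{align*}
Consequently
\[
\int_{\R}e^{-h_{C-ze_n}(y,v)}\,dv
=e^{-h_z(y)}\Big(\frac1z+\frac1{1-z}\Big)=\frac{e^{-h_z(y)}}{z(1-z)} .
\]
Integration in $y$ and \eqref{laplace} give the first equality. The support
function of a Cartesian product is the sum of the support functions of the
factors. So the integral over $\R^{n-1}$ splits into $m$ factors $B(z)$ and $r$
factors $\int_\R e^{-|y|}dy=2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{position}]
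The orthogonal map $(x,t)\mapsto(-x,t)$ preserves $C$. It therefore fixes the
centroid and, by uniqueness, the Santal\'o point. Hence $g(C)=\gamma e_n$ and
$s(C)=\sigma e_n$ with $0<\gamma,\sigma<1$.

The section of $C$ at height $t$ has volume $V(t)=2^rA(t)^m$, and
$V'\ge\frac m{35}V$ by Lemma \ref{plane}. Integrating by parts,
\[
\frac m{35}\int_0^1(1-t)V(t)\,dt\le\int_0^1(1-t)V'(t)\,dt
=\int_0^1V(t)\,dt-V(0)\le |C| .
\]
The first integral equals $(1-\gamma)|C|$, so $1-\gamma\le35/m$.

By Lemma \ref{polar}, $\sigma$ minimizes $B(z)^m/(z(1-z))$ on $(0,1)$. The
logarithmic derivative of this function vanishes at $\sigma$, and
Lemma \ref{plane} yields
\[
\frac1\sigma=\frac1{1-\sigma}+m\,\frac{B'(\sigma)}{B(\sigma)}\ge\frac m{30}.
\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{GLX} Y. Gao, T. Lam and L. Xue,
{\em Dual mixed volume}, arXiv:2410.21688.

\bibitem{Gr} B. Gr\"unbaum,
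{\em Measures of symmetry for convex sets},
Proc. Sympos. Pure Math. 7, Amer. Math. Soc. (1963), 233--270.

\bibitem{HR} H. Huang and M. Rudelson,
{\em Hardness of approximation of centered convex bodies by polytopes},
arXiv:2602.23034.

\bibitem{MH} S.-J. Matsubara-Heo,
{\em Localization formulas of cohomology intersection numbers},
arXiv:2104.12584.

\bibitem{MSW1} M. Meyer, C. Sch\"utt and E. M. Werner,
{\em A convex body whose centroid and Santal\'o point are far apart},
arXiv:1001.0714.

\bibitem{MSW2} M. Meyer, C. Sch\"utt and E. M. Werner,
{\em New affine measures of symmetry for convex bodies},
Adv. Math. 228 (2011), 2920--2942.

\bibitem{Mo} O. Mordhorst,
{\em New results on affine invariant points},
Israel J. Math. 219 (2017), 529--548; arXiv:1509.06023.

\bibitem{Sa} E. Safronenko,
{\em Extremal convex bodies for affine measures of symmetry},
arXiv:1908.01058.

\bibitem{Sch} R. Schneider,
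{\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
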